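\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cont}{c}
\newcommand{\AI}{\mathsf{AI}}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}[1]{\mathbf{#1}}
\newcommand{\zz}{\poly z}
\newcommand{\der}{\preceq}

\title[Finite simple semirings with zero or identity]
{The finite basis problem for finite simple semirings with zero or identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

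\begin{abstract}
We prove that the six-element semiring $E$ of zero-preserving
endomorphisms of the three-element chain is finitely based. This settles
the one case left open in Dolinka's 2009 solution of the finite basis
problem for endomorphism semirings of finite semilattices with zero.
It also shows that a finite additively idempotent semiring can be
finitely based although its multiplicative reduct is inherently
nonfinitely based. Among such semirings with trivial subgroups, $E$
generates the least variety. We then determine which finite
congruence-simple semirings with a zero or an identity are finitely
based, and show that all the others are strongly nonfinitely based.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semiring} we mean an algebra $(S,+,\cdot)$ with two
associative operations, of which addition is commutative, satisfying
both distributive laws. It is an \emph{ai-semiring} if addition is
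idempotent, and $\AI$ denotes the variety of these algebras. A
\emph{zero} is an additive identity that is absorbing for
multiplication, and an \emph{identity element} is a multiplicative one.
Unless we say otherwise, these elements are not named in the signature.
A semiring is \emph{simple} if its only congruences are equality and the
universal relation.

Write $\Var(S)$ for the variety generated by an algebra $S$. We call $S$
\emph{finitely based} if finitely many identities define $\Var(S)$. A
finite semiring is \emph{strongly nonfinitely based} if it lies in
$\Var(T)$ for no finitely based finite semiring $T$. A finite algebra is
\emph{inherently nonfinitely based} if no finitely based locally finite
variety contains it.

Wang and Wang~\cite{WW26} showed that the variety generated by all
semirings of order $n$ is finitely based only for $n\leq2$. For $n\geq6$
they used the product of two six-element ai-semirings,
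$\mathcal B_2^1$ and $\overline{\mathcal A_2^1}$, taken from Dolinka,
Gusev, and Volkov~\cite{DGV25}. The first factor is now well understood.
Ren, Yue, and Zhou~\cite{RYZ26} proved that it is inherently nonfinitely
based. It also contains the three-element semiring $S_7$ studied by
Jackson, Ren, and Zhao~\cite{JRZ22}, and $S_7$ is strongly nonfinitely
based by the work of Wang, Yin, and Wang~\cite{WYW26} and of Yue and
Shao~\cite{YS26}. These results do not reach the second factor, which
satisfies $x+x^2\approx x$. Nor does the classification by order, which
has been carried as far as five elements~\cite{Wang26}.

The second factor is the subject of an older problem. For a finite
join-semilattice $L$ with least element, let $\End^0(L)$ be the semiring
of endomorphisms of $L$ that fix the least element. Every finite
ai-semiring embeds in a semiring of this form. Dolinka~\cite{Dol09}
solved the finite basis problem for $\End^0(L)$ with one exception, the
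three-element chain $C_3$. The exceptional semiring
\[
E=\End^0(C_3)
\]
is $\overline{\mathcal A_2^1}$, and to our knowledge its status has
remained open. Its multiplicative reduct is the monoid $A_2^1$, which is
inherently nonfinitely based by Sapir's theorem~\cite{Sap87}. The answer
for $E$ is nevertheless positive.

\begin{theorem}\label{thm:basis}
The semiring $E$ is finitely based. Its identities in at most nine
variables form a basis. The same is true if the zero, the identity
element, or both are named.
\end{theorem}

This is the missing case in the following classification. For a group
$G$, the \emph{flat extension} $\flat(G)$ is $G\cup\{\infty\}$, where
$\infty$ is absorbing for multiplication, addition is idempotent, and
distinct elements have sum $\infty$.

\begin{theorem}\label{thm:simple}
Let $S$ be a finite simple semiring that has a zero or an identity
element. Then $S$ is finitely based if and only if one of the following
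holds:
\begin{enumerate}
\item $S$ is a ring;
\item $|S|\leq3$;
\item $S\cong\flat(G)$ for a group $G$ with abelian Sylow subgroups;
\item $S\cong E$.
\end{enumerate}
In every other case $S$ is strongly nonfinitely based. In particular,
$\End^0(L)$ is finitely based if and only if $|L|\leq3$.
\end{theorem}

The finite bases in the first three cases are known from
Kruse~\cite{Kru73}, L'vov~\cite{Lvo73}, Lyndon~\cite{Lyn51}, Zhao et
al.~\cite{ZRCS20}, and Jackson~\cite{Jac08}. The negative part is
obtained by reduction to~\cite{JRZ22,WYW26,YS26}. For finite
ai-semirings in general, recognizing the finite basis property is
NP-hard~\cite{Jac26}.

We know of no earlier example of a finitely based finite ai-semiring
whose multiplicative reduct is inherently nonfinitely based. Our last
result shows that $E$ is present in every example with trivial
subgroups.

\begin{theorem}\label{thm:least}
Let $S$ be a finite ai-semiring whose multiplicative reduct is
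inherently nonfinitely based and has only trivial subgroups. Then
$\Var(S)$ contains $S_7$ or $E$. Consequently, $\Var(E)$ is the least
finitely based variety generated by such a semiring.
\end{theorem}

To prove Theorem~\ref{thm:basis}, we derive each valid inequality
$q\leq\poly u$, where $q$ is a word, from identities in seven variables
with $0$ and $1$ named. Let $\zz$ be the sum of $1$ and the variables of
$q$. In $E$ this sum takes only two values, namely $1$ and the greatest
element $\top$. When $\zz=1$, all variables take values below $1$, and
letters can be deleted from words. When $\zz=\top$, the product
$\zz v\zz$ records whether the word $v$ vanishes. Products and sums of
these tests express conjunctions and disjunctions, and we use them to
turn the failure of a deduction into a valuation that refutes the
inequality. Encoding logical connectives in this way is familiar from
relation algebras and discriminator varieties; see McKenzie~\cite{McK75}
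and, for flat algebras, Jackson~\cite{Jac08}. The additional point here
is that $\zz$ involves arbitrarily many variables but can be substituted
for a single one.

Section~\ref{sec:preliminaries} collects the general facts that we need,
and Section~\ref{sec:E} describes $E$. The three steps of the deduction
occupy Sections~\ref{sec:ends}, \ref{sec:tests}, and~\ref{sec:basis}.
Theorem~\ref{thm:least} is proved in Section~\ref{sec:omit}, and
Theorem~\ref{thm:simple} in Section~\ref{sec:simple}.

\section{Preliminaries}\label{sec:preliminaries}

Our references for universal algebra and for finite semigroups are
\cite{BS81} and~\cite{Alm94}. By a theorem of Birkhoff, for each $k$ the
identities of a finite algebra in at most $k$ variables follow from
finitely many of its identities~\cite[Chapter~V, \S4]{BS81}. To prove
that a finite algebra is finitely based, it is therefore enough to bound
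the number of variables in a basis.

An ai-semiring is ordered by putting $a\leq b$ when $a+b=b$, and both
operations are monotone. The inequality $\poly f\leq\poly g$ between
terms stands for the identity $\poly f+\poly g\approx\poly g$. We write
$\BB=\{0,1\}$ for the two-element distributive lattice. The semiring
$S_7=\{1,a,\infty\}$ has identity element $1$, multiplicatively absorbing
element $\infty$, and $a^2=\infty$. Its addition is idempotent, and
distinct elements have sum $\infty$.

For a set $Y$ of variables, $Y^*$ is the free monoid on $Y$, with empty
word $\eps$. The set of variables of a word $w$ is $\cont(w)$. A
\emph{polynomial over $Y$} is a finite subset of $Y^*$, written as a sum.
Polynomials form the free ai-semiring with zero and identity element,
where $0$ is the empty set and $1=\{\eps\}$. The terms of the signature
$(+,\cdot)$ correspond to the nonzero polynomials that do not contain
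$\eps$; we call these \emph{proper}.

\begin{lemma}\label{lem:signature}
Let $S$ be a nontrivial ai-semiring with zero and identity element.
Suppose that its identities in the signature $(+,\cdot,0,1)$ follow from
those in at most $k$ variables, where $k\geq3$. Then in each of the
signatures $(+,\cdot)$, $(+,\cdot,0)$, and $(+,\cdot,1)$ its identities
follow from those in at most $k+2$ variables.
\end{lemma}
\begin{proof}
Giving all variables the value $1$ detects whether a polynomial is
nonzero, and giving them the value $0$ detects whether it contains
$\eps$. Hence polynomials that are equal in $S$ agree in both respects.

Let $\poly f\approx\poly g$ hold in $S$, with $\poly f$ and $\poly g$
proper. By hypothesis, $\poly f$ is joined to $\poly g$ by a sequence of
steps
\[
\poly h+l\,\sigma(\poly p)\,r\ \longrightarrow\
\poly h+l\,\sigma(\poly p')\,r,
\]
where $l,r$ are words, $\sigma$ substitutes polynomials for variables,
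and $\poly p\approx\poly p'$ is an identity of $S$ in $x_1,\ldots,x_k$.
All polynomials in the sequence are proper. Each $\sigma(x_i)$ has one of
the forms $0$, $1$, $\poly s_i$, $1+\poly s_i$ with $\poly s_i$ proper.
In $\poly p\approx\poly p'$, replace $x_i$ by $0$, $1$, $x_i$, or $1+x_i$
accordingly. Multiply on the left by a new variable if $l\ne\eps$, and
on the right by another if $r\ne\eps$. We obtain an identity of $S$ in at
most $k+2$ variables, neither side of which contains $\eps$. If both
sides are zero, the step changes nothing. Otherwise both are proper, and
the step applies this identity in the signature $(+,\cdot)$.

For $(+,\cdot,1)$ use the same construction, with nonzero polynomials in
place of proper ones in the sequence. For $(+,\cdot,0)$ add the laws of
the zero, which reduce each term to $0$ or to a proper polynomial.
\end{proof}

\begin{lemma}\label{lem:strong}
A finite ai-semiring $S$ is strongly nonfinitely based if
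$S_7\in\Var(S)$, or if some multiplicative subgroup of $S$ has a
nonabelian Sylow subgroup.
\end{lemma}
\begin{proof}
Suppose that $S\in\Var(T)$ for a finitely based finite semiring $T$. We
use the retraction of~\cite[Proposition~8.1]{WW26}. Choose $N\geq1$ such
that the $N$-fold sum $Nx$ is additively idempotent for all $x\in T$.
Then $x\mapsto Nx$ is a homomorphism onto an ai-subsemiring $T'$. If
$T'$ satisfies $\poly f\approx\poly g$, then $T$ satisfies
$N\poly f\approx N\poly g$. Hence $\Var(T')=\Var(T)\cap\AI$, so $T'$ is
finitely based and $S\in\Var(T')$.

A finite ai-semiring is nonfinitely based if its variety contains
$S_7$~\cite{WYW26,YS26}, or if it has a nonabelian nilpotent
subgroup~\cite[Section~6]{JRZ22}. The first result disposes of the first
hypothesis. By the second, all subgroups of $T'$ have abelian Sylow
subgroups. Every subgroup of $S$ is a quotient of a subgroup of a finite
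product of subgroups of $T'$, and so has the same property.
\end{proof}

\section{The six-element semiring and its inequalities}\label{sec:E}

Let $C_3=\{0<1<2\}$, and let maps act on the right. Besides the zero map
$0$ and the identity map $1$, the semiring $E$ contains the four maps
$e_{ij}$ with $i,j\in\{1,2\}$, where $e_{ij}$ sends $c$ to $j$ if
$c\geq i$ and to $0$ otherwise. Thus
\[
e_{ij}e_{kl}=
\begin{cases}
0&\text{if }j=1\text{ and }k=2,\\
e_{il}&\text{otherwise,}
\end{cases}
\]
and the order is given by
\[
0<e_{21}<e_{11},e_{22}<1<e_{12},\qquad e_{11}+e_{22}=1.
\]
Put $\top=e_{12}$. The remaining elements form the subsemiring
$E^-=\{x\in E:x\leq1\}$, in which every element except $e_{21}$ is
idempotent. Interchanging $e_{11}$ and $e_{22}$ defines an
anti-automorphism of $E$, so every argument has a left--right dual.

\begin{lemma}\label{lem:facts}
The following statements hold in $E$.
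\begin{enumerate}
\item\label{f:sum} $xy\leq x+y$.
\item\label{f:ends} If $xy=1$, then $x=y=1$. If $p\ne1$, then
$psp\leq p$.
\item\label{f:top} If $x\ne0$, then $\top x\top=\top$. Moreover
$p\leq p\top p$, with equality when $p\ne1$.
\item\label{f:prime} If $e_{ij}$ lies below a sum, it lies below one of
the summands.
\item\label{f:table} Suppose that $x,y\ne0$ and $xy=0$. Then an element
$r$ is determined by which of $r,xr,ry,xry$ vanish, according to a rule
that does not depend on $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{f:sum}, either $x+y=\top$, or $y\leq1$ and $xy\leq x$.
Statements~\eqref{f:ends} and~\eqref{f:top} are read from the
multiplication rule. Statement~\eqref{f:prime} holds because
$e_{ij}\leq f$ precisely when $f$ sends $i$ to an element $\geq j$ of the
chain. In~\eqref{f:table} we have $x=e_{i1}$ and $y=e_{2l}$ for some
$i,l$. The rule is given by the following table, in which $*$ denotes a
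nonzero value:
\[
\begin{array}{c|cccccc}
 &0&e_{21}&e_{22}&e_{11}&1&\top\\\hline
r  &0&*&*&*&*&*\\
xr &0&0&0&*&*&*\\
ry &0&0&*&0&*&*\\
xry&0&0&0&0&0&*
\end{array}
\]
Its six columns are distinct.
\end{proof}

\begin{lemma}\label{lem:lower}
The semiring $E^-$ satisfies
\begin{align}
psp&\leq psyp,\qquad\text{where }p=p_1yp_2,\label{eq:insert}\\
p^2m_1m_2s^2&\leq(pm_1)^2m_2s^2+p^2m_1(m_2s)^2.\label{eq:cut}
\end{align}
\end{lemma}
\begin{proof}
Consider~\eqref{eq:insert}. If $p=e_{21}$, then $psp\leq p^2=0$.
Otherwise $p\leq y$ gives $p=p^2\leq yp$.

In~\eqref{eq:cut}, if $pm_1$ is idempotent, then the first summand on the
right is $pm_1m_2s^2$, which dominates the left side. The case of
idempotent $m_2s$ is dual. In the remaining case $pm_1=m_2s=e_{21}$, and
the left side is $0$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:basis} we work in the
signature $(+,\cdot,0,1)$. Let $\Sigma$ be the set of identities of $E$
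in at most seven variables. For polynomials, write
\[
\poly f\der\poly g
\quad\text{if $\poly f\leq\poly g$ is a consequence of $\Sigma$.}
\]
This is a preorder compatible with both operations. When we derive such
a relation from an inequality of $E$, we use the same letter for a word
and for the variable that it replaces.

\begin{lemma}\label{lem:sandwich}
If $\poly f$ is a polynomial over a finite set $Z$, then
$\poly f\der1+\sum_{y\in Z}y$. If $p$ is a word and $\poly f$ is a
polynomial over $\cont(p)$, then $p\poly fp\der p$.
\end{lemma}
\begin{proof}
The first assertion follows by repeated use of $xy\leq x+y$. For the
second, it now suffices to take $\poly f=1$ or $\poly f=y\in\cont(p)$.
We have $p^2\der p$. The inequality $pyp\leq p$ with $p=p_1yp_2$ has
three variables, and it holds in $E$ by
Lemma~\ref{lem:facts}\eqref{f:ends}, since $p=1$ forces $y=1$.
\end{proof}

For the next three propositions, fix a nonempty word $q$, put
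$Y=\cont(q)$, and fix a polynomial $\poly u$ over $Y$ such that
\begin{equation}\label{eq:valid}
E\models q\leq\poly u.
\end{equation}
In particular, $\poly u\ne0$. Call a polynomial $\poly f$ \emph{absorbed}
if $\poly f\der\poly u$. A sum is absorbed if and only if all its
summands are. Our aim is to show that $q$ is absorbed. Put
\[
\zz=1+\sum_{y\in Y}y.
\]
By Lemma~\ref{lem:sandwich}, $\poly f\der\zz$ for every polynomial
$\poly f$ over $Y$. In particular, $\Sigma$ implies $\zz^2\approx\zz$.

A valuation of variables $z,x_1,\ldots,x_6$ in $E$ is \emph{admissible}
if either $z=\top$, or $z=1$ and all $x_i$ lie in $E^-$.

\begin{lemma}\label{lem:admissible}
Suppose that an inequality $\poly p\leq\poly p'$ in $z,x_1,\ldots,x_6$
holds under every admissible valuation. Then
\[
\poly p(\zz,\poly f_1,\ldots,\poly f_6)\der
\poly p'(\zz,\poly f_1,\ldots,\poly f_6)
\]
for all polynomials $\poly f_1,\ldots,\poly f_6$ over $Y$.
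\end{lemma}
\begin{proof}
Replacing $z$ by $1+z+x_1+\cdots+x_6$ makes every valuation admissible,
and so yields a member of $\Sigma$. Substitute $\zz$ for $z$ and
$\poly f_i$ for $x_i$. By Lemma~\ref{lem:sandwich}, $\Sigma$ implies
$1+\zz+\poly f_1+\cdots+\poly f_6\approx\zz$.
\end{proof}

\section{An absorbed word with prescribed ends}\label{sec:ends}

Call a pair $(p,r)$ of words over $Y$ \emph{open} if $pwr$ is absorbed
for no $w\in Y^*$.

\begin{lemma}\label{lem:open}
Let $p,r,v\in Y^*$.
\begin{enumerate}
\item\label{o:extend} If $(p,r)$ is open, then $(pv,r)$ is open.
\item\label{o:repeat} If $y\in\cont(p)$, then $(pv,r)$ is open if and
only if $(pyv,r)$ is open.
\item\label{o:cancel} If $u\in\poly u$ and $(pu,r)$ is open, then $(p,r)$
is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~\eqref{o:extend} is immediate. For~\eqref{o:repeat}, put
$p=p_1yp_2$. The inequalities
\[
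(pv)(pyv)\leq pyv,\qquad (pyv)(pv)\leq pv
\]
hold in $E$. For $p\ne1$ they follow from
Lemma~\ref{lem:facts}\eqref{f:ends}, and for $p=1$ both reduce to
$v^2\leq v$. Thus if $pyvwr$ is absorbed, so is $pv(pyvw)r$. Likewise, if
$pvwr$ is absorbed, so is $pyv(pvw)r$.

For~\eqref{o:cancel}, observe that $E$ satisfies $pups\leq ps+u$. This
follows from Lemma~\ref{lem:facts}\eqref{f:ends} when $p\ne1$, and from
Lemma~\ref{lem:facts}\eqref{f:sum} when $p=1$. Taking $s=wr$, we see that
$pu(pw)r$ is absorbed whenever $pwr$ is.
\end{proof}

\begin{proposition}\label{prop:ends}
There is a word $w\in Y^*$ such that $q\zz w\zz q$ is absorbed.
\end{proposition}
\begin{proof}
We claim that if $px$ is a prefix of $q$, with $x\in Y$, and $(px,r)$ is
open, then $(p,r)$ is open. For $x\in\cont(p)$ this is
Lemma~\ref{lem:open}\eqref{o:repeat}. Otherwise assign $1$ to the
variables of $p$, assign $\top$ to $x$, and assign $e_{22}$ to the other
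variables. A product of these elements equals its first factor different
from $1$, if there is one. Hence $q$ has value $\top$, and
by~\eqref{eq:valid} so does some $u\in\poly u$. This means that $u=vxv'$
with $v\in\cont(p)^*$. Applying
Lemma~\ref{lem:open}\eqref{o:repeat} once for each letter of $v$ shows
that $(pvx,r)$ is open. Then $(pu,r)$ is open by~\eqref{o:extend}, and
$(p,r)$ is open by~\eqref{o:cancel}. This proves the claim.

If $(q,q)$ were open, the claim would make $(\eps,q)$ open, and its dual
would make $(\eps,\eps)$ open. This is impossible, since the words of
$\poly u$ are absorbed. Thus $qw_0q$ is absorbed for some $w_0\in Y^*$.
Lemma~\ref{lem:sandwich} gives $q\zz q\der q$, so we may take
$w=qw_0q$.
\end{proof}

\section{Recovering a valuation from zero tests}\label{sec:tests}

\begin{proposition}\label{prop:tests}
The polynomial $q\zz q$ is absorbed.
\end{proposition}
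\begin{proof}
Suppose not. We shall construct a valuation that
contradicts~\eqref{eq:valid}.

\smallskip\noindent
\emph{Step 1: two words that behave as zero divisors.}
By Proposition~\ref{prop:ends} there are $y_1,\ldots,y_k\in Y$ such that
$q\zz y_1\cdots y_k\zz q$ is absorbed, and our assumption gives
$k\geq1$. For $1\leq j\leq k$ put
\[
\poly g_j=q\,\zz\,(y_1\cdots y_j)\,\zz\,y_{j+1}\zz\cdots y_k\zz\,q.
\]
Then $\poly g_k$ is absorbed. The inequality $qszq\leq qszyzq$, with
$q=p_1yp_2$, holds under every admissible valuation. For $z=1$ it
is~\eqref{eq:insert}; for $z=\top$ either $q=0$ or $zyz=z$. Applying
Lemma~\ref{lem:admissible} $k$ times gives $q\zz q\der\poly g_1$, so
$\poly g_1$ is not absorbed. Choose $j<k$ such that $\poly g_{j+1}$ is
absorbed and $\poly g_j$ is not. Put $x=y_1\cdots y_j$ and $y=y_{j+1}$.

Regarding $q,x,y,z,t$ as independent variables, define
\[
G(t)=q\,z\,x\,z\,y\,z\,t\,z\,q,\qquad
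H(t)=q\,z\,xy\,z\,t\,z\,q.
\]
Write $\poly G(\poly t)$ and $\poly H(\poly t)$ for the results of
substituting the words $q,x,y$ and the polynomials $\zz,\poly t$. Let
$\poly t_0=y_{j+2}\zz\cdots\zz y_k$, or $\poly t_0=1$ if $j+1=k$. Then
$\poly H(\poly t_0)$ is absorbed and $\poly G(\poly t_0)$ is not. Since
$\zz\poly f\zz\der\zz$, we also have that
\begin{equation}\label{eq:H}
\poly H(\poly t_0\zz\poly f)\text{ is absorbed for every polynomial
$\poly f$ over $Y$.}
\end{equation}
Under an admissible valuation,
\begin{equation}\label{eq:critical}
G(t)\not\leq H(t)\quad\Longrightarrow\quad
z=\top,\quad q,x,y,t\ne0,\quad xy=0,\quad G(t)=q\top q.
\end{equation}
Indeed, $G(t)=H(t)$ when $z=1$, and the rest follows from
Lemma~\ref{lem:facts}\eqref{f:top}.

\smallskip\noindent
\emph{Step 2: a maximal set of tests.}
Let $W$ be the finite set of all factors of $q$, of $x$, and of the words
of $\poly u$, including $\eps$. A \emph{test} is one of the words
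$w,xw,wy,xwy$ with $w\in W$. Start with $\poly t=\poly t_0$. As long as
there is an unused test $v$ for which $\poly G(\poly t\zz v)$ is not
absorbed, use it and replace $\poly t$ by $\poly t\zz v$. Let $\poly t$
be the final polynomial and $F$ the set of tests used. Then
$\poly G(\poly t)$ is not absorbed, and
\begin{equation}\label{eq:negative}
\poly G(\poly t\zz v)\text{ is absorbed for every test }v\notin F.
\end{equation}
Furthermore,
\begin{equation}\label{eq:positive}
\poly G(\poly t\zz v_1\cdots\zz v_m)\text{ is not absorbed for any }
v_1,\ldots,v_m\in F.
\end{equation}
To see this, consider the inequality
\[
G(svs')\leq H(svs')+G(svs'zv)
\]
in the seven variables $q,x,y,z,s,v,s'$. It holds under every admissible
valuation by~\eqref{eq:critical}, because $svs'\ne0$ implies $v\ne0$.
Each member of $F$ is a factor of the product $\poly t$.
Thus~\eqref{eq:positive} follows by induction on $m$ from
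Lemma~\ref{lem:admissible} and~\eqref{eq:H}.

\smallskip\noindent
\emph{Step 3: realizing the tests for two words at a time.}
Fix $w,w'\in W$. We use the seven independent variables
$q,x,y,z,t,w,w'$. Let $R$ consist of the formal words $\eps,q,x,w,w'$,
together with $ww'$ if the actual word $ww'$ belongs to $W$. Each of the
formal words
\[
r,\quad xr,\quad ry,\quad xry\qquad(r\in R)
\]
becomes a test when the actual words are substituted. Let
$v_1,\ldots,v_m$ be those that become members of $F$, and let
$v'_1,\ldots,v'_l$ be the others. Put $t'=tzv_1\cdots zv_m$. Let $d$ be
the variable $w$ if the actual word $w$ belongs to $\poly u$, and let
$d=0$ otherwise. Consider
\begin{equation}\label{eq:diagram}
G(t')\leq H(t')+\sum_{i=1}^lG(tzv'_i)+d.
\end{equation}
After substitution, its right side is absorbed by~\eqref{eq:H}
and~\eqref{eq:negative}, while its left side is not,
by~\eqref{eq:positive}. By Lemma~\ref{lem:admissible}, some admissible
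valuation violates~\eqref{eq:diagram}. For this valuation,
\eqref{eq:critical} shows that $z=\top$, that $q,x,y,t$ and all $v_i$ are
nonzero, that $xy=0$, and that $G(t')=q\top q$. Every $v'_i$ vanishes,
since otherwise $G(tzv'_i)=q\top q$. Finally,
\begin{equation}\label{eq:not-below}
q\top q\not\leq d.
\end{equation}

\smallskip\noindent
\emph{Step 4: the valuation.}
For $w\in W$, mark which of the tests $w,xw,wy,xwy$ lie outside $F$. By
Step~3, this is the vanishing pattern of an element of $E$ in the table of
Lemma~\ref{lem:facts}\eqref{f:table}. Denote that element by
$\varphi(w)$. In every valuation obtained in Step~3, the value of each
$r\in R$ is then the image under $\varphi$ of the corresponding actual
word. It follows that
\[
\varphi(\eps)=1,\qquad
\varphi(ww')=\varphi(w)\varphi(w')\quad(ww'\in W),\qquad
\varphi(q)\ne0,\qquad\varphi(x)\ne1.
\]
Since $W$ is closed under taking factors, $\varphi$ agrees on $W$ with
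the valuation given by its restriction to $Y$. As $\varphi(x)\ne1$, some
variable in $Y$ has a value other than $1$, whence $\varphi(q)\ne1$. Thus
$\varphi(q)$ is one of the $e_{ij}$, and
$\varphi(q)\top\varphi(q)=\varphi(q)$. By~\eqref{eq:not-below},
$\varphi(q)\not\leq\varphi(u)$ for every $u\in\poly u$.
Lemma~\ref{lem:facts}\eqref{f:prime} gives
$\varphi(q)\not\leq\varphi(\poly u)$, contrary to~\eqref{eq:valid}.
\end{proof}

\section{The finite basis theorem}\label{sec:basis}

\begin{proposition}\label{prop:absorbed}
The word $q$ is absorbed.
\end{proposition}
\begin{proof}
Let $\poly p\leq\poly p'$ be an inequality of $E^-$ in at most six
variables. By Lemma~\ref{lem:facts}\eqref{f:top}, the inequality
$\poly p\leq\poly p'+\poly pz\poly p$ holds under every admissible
valuation. So for each instance $\poly f\leq\poly f'$ of
$\poly p\leq\poly p'$ over $Y$ we have
$\poly f\der\poly f'+\poly f\zz\poly f$. Proposition~\ref{prop:tests}
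now gives the rule
\begin{equation}\label{eq:rule}
\text{if $\poly f\der q$ and $\poly f$ is not absorbed, then $\poly f'$ is
not absorbed.}
\end{equation}

Suppose that $q$ is not absorbed. Choose a factorization $q=pms$, with
$m$ nonempty and as short as possible, such that $p^2ms^2$ is not
absorbed. One exists, since we may take $p=s=\eps$. We have
$p^2ms^2\der q$. If $m=m_1m_2$ with both factors nonempty,
then~\eqref{eq:cut} and~\eqref{eq:rule} give a factorization with a
shorter middle word. Hence $m$ is a variable.

For $v\in\cont(p)^*$ and $v'\in\cont(s)^*$ put
\[
h(v,v')=pvp\,m\,sv's.
\]
Lemma~\ref{lem:sandwich} gives $h(v,v')\der q$, and $h(\eps,\eps)$ is not
absorbed. Multiplying~\eqref{eq:insert} by a new variable on each side
gives an inequality of $E^-$ in six variables. With~\eqref{eq:rule}, it
allows us to lengthen $v$ by any letter of $p$; its dual does the same
for $v'$ and $s$. By induction, no $h(v,v')$ is absorbed. Deleting
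factors cannot decrease a product in $E^-$, so~\eqref{eq:rule} shows that
neither $vmv'$ nor $vv'$ is absorbed. Consequently
\begin{equation}\label{eq:avoid}
\poly u\cap\cont(p)^*\{\eps,m\}\cont(s)^*=\varnothing.
\end{equation}

Let $\varphi(y)$, for $y\in Y$, be the sum of $e_{22}$ if
$y\in\cont(p)$, of $e_{21}$ if $y=m$, and of $e_{11}$ if $y\in\cont(s)$.
Then $\varphi(q)\geq e_{21}$. In a nonzero product of the elements
$e_{22},e_{21},e_{11}$, only $e_{11}$ can follow $e_{21}$ or $e_{11}$.
Expanding by distributivity, we see that every word of nonzero value lies
in $\cont(p)^*\{\eps,m\}\cont(s)^*$. Thus~\eqref{eq:avoid} gives
$\varphi(\poly u)=0$, contrary to~\eqref{eq:valid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Every identity between polynomials is equivalent to finitely many
inequalities $q\leq\poly u$ with $q$ a word. Suppose that such an
inequality holds in $E$. Substituting $0$ for the variables outside
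$\cont(q)$, we may discard all words of $\poly u$ that involve them. If
$q=\eps$, what remains of $\poly u$ must be $1$. Otherwise
Proposition~\ref{prop:absorbed} gives $q\der\poly u$. Hence $\Sigma$ is a
basis for $E$ in the signature $(+,\cdot,0,1)$. Lemma~\ref{lem:signature}
and Birkhoff's theorem complete the proof.
\end{proof}

\begin{corollary}\label{cor:orders}
There is a finitely based ai-semiring of order $n$ with inherently
nonfinitely based multiplicative reduct if and only if $n\geq6$.
\end{corollary}
\begin{proof}
Semigroups of order at most five are finitely based; see~\cite{Lee13}.
The set $\{1,\top\}$ is a subsemiring of $E$ in which $\top$ is absorbing
for both operations. For $S\in\Var(E)$, collapsing $S\times\{\top\}$ in
$S\times\{1,\top\}$ gives a member of $\Var(E)$ that contains $S$ and has
one more element. Starting from $E$, we obtain generators of $\Var(E)$ of
every order $n\geq6$, each of which contains $A_2^1$ multiplicatively.
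\end{proof}

\section{Varieties that omit \texorpdfstring{$S_7$}{S7}}\label{sec:omit}

\begin{lemma}\label{lem:dichotomy}
Let $T$ be a finite ai-semiring with identity element, and choose
$n\geq1$ such that all $n$th powers in $T$ are idempotent. If
$S_7\notin\Var(T)$, then $T$ satisfies $1\leq x$ or
\begin{equation}\label{eq:power}
x^{n+1}\leq x.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $a^{n+1}\not\leq a$ and $1\not\leq b$, and put
$c=(a,b)\in T\times T$. If $a^k\leq a$ for some $k\geq2$, iteration gives
$a^{n+1}=a^{1+n(k-1)}\leq a$. Hence, for $k\geq0$, we have $c^k\leq c$
only when $k=1$, and therefore $c^k\leq1$ only when $k=0$. A sum of
powers of $c$ thus equals $1$ only if all exponents are $0$, and equals
$c$ only if all exponents are $1$. In the subsemiring generated by $1$
and $c$, identifying all the other elements gives the quotient $S_7$.
\end{proof}

If~\eqref{eq:power} holds, every element $d\geq1$ is idempotent, because
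$d\leq d^2\leq d^{n+1}\leq d$. The first part of the next lemma uses
elements of rank one, in the manner of Zumbr\"agel~\cite{Zum08}.

\begin{lemma}\label{lem:rows}
Let $T$ be a finite ai-semiring with identity element that
satisfies~\eqref{eq:power}. Let $z$ be its greatest element and
$\lambda\in zTz$ an idempotent.
\begin{enumerate}
\item\label{r:nontrivial} If $\lambda T\lambda\ne\{\lambda\}$, then
either $T$ maps homomorphically onto $E$, or there is a homomorphism of
$T$ onto $\BB$ that sends every $w$ with $\lambda w\lambda=\lambda$
to $1$.
\item\label{r:trivial} If $\lambda T\lambda=\{\lambda\}$, then $ab=a$ and
$wa\leq wb+a$ for all $a,b\in T\lambda$ and $w\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{r:nontrivial} As $\lambda z=z\lambda=\lambda$, the identity element
$\lambda$ of $\lambda T\lambda$ is also its greatest element. Let $m$ be
maximal in $\lambda T\lambda\setminus\{\lambda\}$. If
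$a,b\in\lambda T\lambda$ and $a,b\not\leq m$, then
$\lambda=(a+m)(b+m)\leq ab+m$, so $ab\not\leq m$. Since also
$ab\leq a,b$, sending the elements below $m$ to $0$ and the others to $1$
defines a homomorphism $\theta$ of $\lambda T\lambda$ onto $\BB$. Put
$\chi(w)=\theta(\lambda w\lambda)$. This map preserves addition, and
\[
\chi(uv)\leq\chi(u)\chi(v)=\chi(u\lambda v),
\]
where the inequality follows from $u,v\leq z$. Call $(u,v)$ a \emph{zero
pair} if $\chi(u)=\chi(v)=1$ and $\chi(uv)=0$. If there is no zero pair,
$\chi$ is the required homomorphism onto $\BB$.

Suppose that $(u,t)$ and $(s,v)$ are zero pairs. We claim that $(u,v)$ is
one too. Put $w=\lambda u+v\lambda u+v\lambda$. Then $\chi(swt)=0$, while
\[
w\geq w^{n+1}\geq\lambda u(v\lambda u)^{n-1}v\lambda
=\lambda(uv\lambda)^n.
\]
Hence $0=\chi(s)\chi(uv)\chi(t)=\chi(uv)$, as claimed.

Fix a zero pair $(x,y)$ and put $R(u)=\{v\in T:\chi(uv)=1\}$. By the
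claim, these sets form a three-element chain
$\varnothing\subset R(x)\subset R(1)$. We have
\[
R(uw)=\{v:wv\in R(u)\},\qquad R(u+u')=R(u)\cup R(u').
\]
So letting $w$ act by $R(u)\mapsto R(uw)$ defines a homomorphism
$T\to E$. It sends $\lambda$ to $\top$ and $y\lambda x$ to $e_{21}$, and
these two elements generate $E$.

\eqref{r:trivial} The equality $ab=a$ is immediate. It gives
$wa=wa^n\leq(w+a)^{n+1}\leq w+a$. Multiply on the right by $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Assume that $S_7\notin\Var(S)$. A finite semigroup with trivial subgroups
is inherently nonfinitely based exactly when its variety contains the
Brandt monoid $B_2^1$~\cite{Sap87}. Hence $B_2^1$ divides a finite power
of $(S,\cdot)$. Being a monoid, it divides a finite product of monoids
$eSe$ with $e$ idempotent. The finite monoids in which every regular
element is idempotent form the pseudovariety $\mathbf{DA}$, which does
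not contain $B_2^1$. Thus some $eSe$ contains elements $x,x'$ with
\[
xx'x=x,\qquad x'xx'=x',\qquad x^2\ne x.
\]
Let $T$ be the subsemiring generated by $e,x,x'$, and write $1$ for $e$.
The law $1\leq w$ would give $x\leq x^2\leq xx'x=x$. By
Lemma~\ref{lem:dichotomy}, $T$ therefore satisfies~\eqref{eq:power}. Its
subgroups are trivial, so $w^{n+1}=w^n$ for all $w\in T$.

The idempotent $z=1+x+x'$ is the greatest element of $T$. Put
$\lambda=zxz$. From $xx'x=x$ we get $\lambda\leq\lambda^2\leq\lambda$, and
the two relations between $x$ and $x'$ give $zx'z=\lambda$. Hence
$\lambda w\lambda=\lambda$ for each of the generators $w=1,x,x'$. No
homomorphism onto $\BB$ can send all the generators to $1$. So if
$\lambda T\lambda\ne\{\lambda\}$, then $E\in\Var(S)$ by
Lemma~\ref{lem:rows}\eqref{r:nontrivial}.

It remains to exclude $\lambda T\lambda=\{\lambda\}$. In that case, let
$a\in T\lambda$. Lemma~\ref{lem:rows}\eqref{r:trivial} gives
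$x(xa)\leq xa$ and $x'a\leq x'xa+a$, and the latter yields
$xx'a\leq xa$. Hence $xza=xa$. But $\lambda=\lambda a\leq za\leq\lambda$,
so $xa=x\lambda$. Together with the dual statement, this gives
\begin{equation}\label{eq:single}
xT\lambda Tx=\{x\lambda x\}.
\end{equation}

Among the elements $f\in xTx$ with $f\leq x$, which include $x$, choose
one that is minimal in Green's $\mathcal J$-preorder on $T$. Replacing
$f$ by $f^{n+1}$, we may take it to be idempotent. If its
$\mathcal J$-class contained a nonidempotent $y$, write $f=uyv$. The
element $fuy^{n+1}vf\leq f$ would lie in $xTx$ and be strictly
$\mathcal J$-below $f$. So the class consists of idempotents. It is then
a subsemigroup, and the divisors of $f$ form a submonoid $P$ of $T$; see
\cite[Section~8.1]{Alm94}. The set $P$ is also closed under addition.
Indeed, for $y,y'\in P$ the element $k=(y^ny'y^n)^n$ lies in $P$ and
satisfies $k(y+y')y^n=k$. Since $1,x,x'\in P$, we have $P=T$, and in
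particular $f\in T\lambda T$. Now~\eqref{eq:single} gives
\[
x\geq f=f^3=x\lambda x\geq xx'xx'x=x.
\]
Thus $x=f$ is idempotent, a contradiction.

The final assertion follows from Lemma~\ref{lem:strong} and
Theorem~\ref{thm:basis}.
\end{proof}

\section{Simple semirings and the classification}\label{sec:simple}

\begin{proposition}\label{prop:zero}
Let $S$ be a finite simple semiring with zero that is not a ring, and let
$|S|>2$. Then $S$ is an ai-semiring, and either $S\cong E$ or
$S_7\in\Var(S)$.
\end{proposition}
\begin{proof}
For elements $a,b$ of a finite semilattice $L$ with least element $0$,
let $h_{a,b}\in\End^0(L)$ send $c$ to $0$ if $c\leq a$, and to $b$
otherwise. Zumbr\"agel~\cite{Zum08} proved that the subsemirings of
$\End^0(L)$ containing all $h_{a,b}$ are simple, and that every $S$ as in
the statement is isomorphic to one of them. Here $|L|\geq3$. If $|L|=3$,
then $S$ contains $0$ and all the $e_{ij}$, so $S=E$.

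Let $|L|\geq4$, and let $\omega$ be the greatest element of $L$. If $L$
has a chain $0<a<b<\omega$, put $e=h_{0,a}+h_{a,b}+h_{b,\omega}$.
Otherwise choose distinct $a,b\in L\setminus\{0,\omega\}$ and put
$e=h_{b,a}+h_{a,b}$. In both cases $e$ sends each element to the least
member of $\{0,a,b,\omega\}$ above it, so $e$ is idempotent. The map
$x=h_{0,b}+h_{a,\omega}$ lies in $eSe$ and sends $a$ to $b$. For $k\geq2$
we have $x^k=h_{0,\omega}\not\leq x$. Also $0\in eSe$ and $e\not\leq0$.
Lemma~\ref{lem:dichotomy}, applied to $eSe$, gives $S_7\in\Var(S)$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $S$ be a finite simple semiring with identity element that is not a
ring, and let $|S|>2$. Then $S$ is an ai-semiring. If
$S_7\notin\Var(S)$, then $|S|=3$, or $S\cong E$, or $S\cong\flat(G)$ for
a group $G$.
\end{proposition}
\begin{proof}
An idempotent endomorphism of $S$ is either the identity map or constant.
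If the endomorphism $x\mapsto Nx$ from the proof of
Lemma~\ref{lem:strong} is the identity map, $S$ is an ai-semiring.
Suppose that it is constant, with value $o$. Then $o+o=o$ and $xo=ox=o$,
so $x\mapsto x+o$ is another idempotent endomorphism. It is not the
identity map, because $S$ is not a ring. Thus $x+o=o$ for all $x$, and
every sum of at least $N|S|$ elements equals $o$. An equality $1=x+y$
would give $1=(x+y)^k=o$ for large $k$, making $S$ trivial. Hence no unit
is a sum, and the partition into units and nonunits is a congruence.
This contradicts $|S|>2$.

Assume now that $S_7\notin\Var(S)$. If $S$ satisfied $1\leq x$, then
$\{1\}$ and its complement would be the classes of a congruence. So $S$
satisfies~\eqref{eq:power} by Lemma~\ref{lem:dichotomy}. Let $z$ be its
greatest element.

\smallskip\noindent
\emph{Case 1: $zSz\ne\{z\}$.}
By Lemma~\ref{lem:rows}\eqref{r:nontrivial} with $\lambda=z$, the
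semiring $S$ maps onto $E$ or $\BB$. Simplicity and $|S|>2$ give
$S\cong E$.

\smallskip\noindent
\emph{Case 2: $zSz=\{z\}$, but $z$ is not multiplicatively absorbing.}
By duality we may assume that $Sz\ne\{z\}$. Let $m$ be maximal in
$Sz\setminus\{z\}$. Split the semilattice $Sz$ into the elements below
$m$ and the rest. This is a semilattice congruence, and we check that
left multiplication by each $w\in S$ preserves it. That is clear if
$wb\not\leq m$ for all $b\in Sz$. Otherwise
Lemma~\ref{lem:rows}\eqref{r:trivial} gives $wm\leq m$, so $w$ preserves
the lower class. For $a$ in the upper class we have $wz=wa+wm$, so $wa$
lies in the class of $wz$. Thus $S$ acts on a two-element semilattice,
which has three endomorphisms. The elements $m$ and $z$ act as different
constant maps. By simplicity the action is faithful, and $|S|=3$.

\smallskip\noindent
\emph{Case 3: $z$ is multiplicatively absorbing.}
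Choose $e\geq1$ maximal in $S\setminus\{z\}$. Then $e^2=e$. Since
$x\not\leq e$ implies $e+x=z$, we have
\begin{equation}\label{eq:cancel}
uev\leq e\ \text{ and }\ uxv\leq e\quad\Longrightarrow\quad x\leq e.
\end{equation}

We claim that $xy\leq e$ implies $yx\leq e$. Put $p=ex$. Then
$p^n(py)\leq py=e(py)\leq e$, so $p^n\leq e$ by~\eqref{eq:cancel}. For
$v=p^{n-1}e$ we obtain $xev=xv\leq p^ne\leq e$, and then
$x(yx)v=(xy)(xv)\leq e$. Now~\eqref{eq:cancel} proves the claim.

Write $x\sim x'$ if, for all $u,v\in S$, the conditions $uxv\leq e$ and
$ux'v\leq e$ are equivalent. This is a congruence that separates $1$ from
$z$, so it is equality. Let $x\leq e$. By the claim, $uxv\leq e$ is
equivalent to $vux\leq e$, and $uv\leq e$ is equivalent to $vu\leq e$.
As $ex\leq e$, the conditions $vux\leq e$ and $vu\leq e$ are equivalent
by~\eqref{eq:cancel}. Hence $x\sim1$. Therefore $e=1$, and no other
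element lies below $1$. Every nonunit is then equivalent to $z$, so
$S=G\cup\{z\}$, where $G$ is the group of units. For distinct $g,h\in G$
we have $g+h=g(1+g^{-1}h)=z$. Thus $S\cong\flat(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Finite rings are finitely based~\cite{Kru73,Lvo73}. This holds in the
signature $(+,\cdot)$ as well, because in a finite ring the zero and the
negative of $x$ are fixed multiples of $x$. Algebras with at most two
elements are finitely based~\cite{Lyn51}. If $|S|=3$ and $S$ is not a
ring, then $S$ is an ai-semiring by Propositions~\ref{prop:zero}
and~\ref{prop:identity}. It is not $S_7$, which has the congruence class
$\{a,\infty\}$, so it is finitely based by~\cite{ZRCS20}. For a finite
group $G$ with abelian Sylow subgroups, $\flat(G)$ is finitely
based~\cite[Theorem~7.3]{Jac08}. Theorem~\ref{thm:basis} covers $E$.

If none of the four conditions holds, Propositions~\ref{prop:zero}
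and~\ref{prop:identity} show that $S$ is an ai-semiring, and that either
$S_7\in\Var(S)$ or $S\cong\flat(G)$ for a group $G$ with a nonabelian
Sylow subgroup. By Lemma~\ref{lem:strong}, $S$ is strongly nonfinitely
based.

Finally, $\End^0(L)$ has at most two elements if $|L|\leq2$ and equals
$E$ if $|L|=3$. For $|L|\geq4$ its variety contains $S_7$, by the proof
of Proposition~\ref{prop:zero}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:simple} makes no assertion about simple semirings that
have neither a zero nor an identity element, and
Theorem~\ref{thm:least} makes none about semirings with nontrivial
subgroups. We have not tried to minimize the number of variables in
Theorem~\ref{thm:basis}.
\end{remark}

\end{document}
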